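\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\din}{d_{\infty}}
\newcommand{\linf}{\ell_{\infty}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dgm}{\mathrm{Dgm}}

\title{A Square-Root Law for Persistent Homology in $\linf$ Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
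The \v{C}ech and Vietoris-Rips filtrations of $n$ points have $\Theta(n^{k+1})$ simplices of dimension $k$. We show that in the $\linf$ metric the square root of this number suffices. In any fixed dimension $d$, the filtration of an arbitrary point set is homotopy equivalent to a filtered CW complex with at most $n^{(k+1)/2}\,\mathrm{polylog}(n)$ cells of dimension $k$, for every $k\ge1$. The same holds for Vietoris-Rips filtrations in every polyhedral norm, including $\ell_1$. The exponent is optimal in each degree once $d\ge k+4$, so it is also the exponent of the largest possible $k$-th persistence diagram. We further determine the maximum $k$-th Betti number of an $\linf$-\v{C}ech complex, up to polylogarithmic factors, for all $k$ and $d$. Finally, we compute the $k$-th persistence diagram exactly in $n^{3(k+1)/2}\,\mathrm{polylog}(n)$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}
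Persistent homology describes a point cloud through the homology of a nested family of complexes built on it. The main obstacle to its use is the size of these complexes. For $n$ points, the \v{C}ech and Vietoris-Rips filtrations have $\Theta(n^{k+1})$ simplices of dimension $k$, and one wants a much smaller filtration with the same topology. In the Euclidean metric the Alpha filtration plays this role for \v{C}ech complexes. It has $O(n^{\min\{k+1,\lceil d/2\rceil\}})$ simplices of dimension $k$ in $\R^d$, and Edelsbrunner and Pach~\cite{EP} showed that the $k$-th Betti number can be this large. Thus, in a fixed degree and a high enough dimension, nothing can be saved in the worst case.

This paper concerns the $\linf$ metric, in which the \v{C}ech and Vietoris-Rips filtrations coincide. Beltramo and Skraba~\cite{BS} found that Alpha filtrations can give the wrong diagrams in this metric, already in $\R^3$. They introduced the Alpha flag and Minibox filtrations, which are correct in degrees zero and one, and they asked for replacements in degrees two and higher. We determine how small an exact replacement can be. Throughout, $\Ot$ hides a polylogarithmic factor depending on $k$ and $d$. The results are the following.
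\begin{itemize}
\item The filtration of any $n$ points in $(\R^d,\din)$ is homotopy equivalent to a filtered CW complex with $\Ot(n^{(k+1)/2})$ cells of dimension $k$, for every $k\ge1$ (Theorem~\ref{thm:main}). Nothing is assumed about the position, spread or distribution of the points. The result extends to Vietoris-Rips filtrations in all polyhedral norms.
\item The exponent $(k+1)/2$ is attained by Betti numbers if $k$ is odd and $d\ge k+1$, and if $k$ is even and $d\ge k+4$. In these cases it is the worst-case exponent both of the $k$-th persistence diagram and of the number of $k$-cells in a smallest exact model (Corollary~\ref{cor:tight}).
\item For all $1\le k<d$, we find the exponent of the maximum $k$-th Betti number of a union of $n$ congruent axis-parallel cubes in $\R^d$. It is $k/2$ if $k$ is even and $d\le k+3$, and $(k+1)/2$ otherwise (Theorem~\ref{thm:betti}). For instance, the second Betti number is near-linear up to dimension five, and reaches $n^{3/2}$ from dimension six on.
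\item The $k$-th persistence diagram can be computed in $\Ot(n^{3(k+1)/2})$ time (Theorem~\ref{thm:alg}). By comparison, the algorithm of~\cite{MMS} takes $O(n^{\omega(k+2)})$ time on the $(k+1)$-skeleton, where $\omega\ge2$ is the matrix multiplication exponent.
\end{itemize}

Two kinds of upper bound were known. Boissonnat, Sharir, Tagansky and Yvinec~\cite{BSTY} proved that a union of $n$ congruent axis-parallel cubes has complexity $O(n^{\lfloor d/2\rfloor})$ for $d\ge2$, and that the $\linf$-Voronoi diagram of generic points has complexity $O(n^{\lceil d/2\rceil})$. These exponents grow with $d$ and do not distinguish degrees. Goff~\cite{Goff} studied Euclidean Vietoris-Rips complexes degree by degree. His packing argument gives $\beta_k=O(n^k)$ in any norm. In the Euclidean norm he improved this to $o(n^k)$ for $k\ge2$, and he constructed examples with $\beta_k=\Omega(n^{(k+1)/2})$. Our results close the corresponding gap for $\linf$, and our examples build on his configuration of two cliques. For general flag complexes the maximum is of order $n^{k+1}$, see~\cite{BB}. Other exact reductions include edge collapses~\cite{BP}, apparent pairs~\cite{Bauer}, and the reduced and distilled filtrations of~\cite{KMRT,KRT}. To our knowledge, no comparable worst-case bound is known for them in higher degrees. Sparse filtrations~\cite{Sheehy,CKR,CRS} are smaller still, but only approximate the diagrams.

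Our tools have well-known antecedents. Splitting at medians goes back to Bentley~\cite{Bentley}, and is standard for semilinear graphs~\cite{BCSTT,CY}. The counting is related to Shearer's inequality and to bounds on database joins~\cite{AGM}. The matching of dominated points is modelled on the Morse-theoretic description of Lyubeznik resolutions~\cite{BW}. The main new step is a way of treating all $\binom n2$ radii together at a polylogarithmic cost.

\paragraph{Outline}
Section~\ref{sec:pre} recalls discrete Morse theory. Section~\ref{sec:blocks} divides the simplices into blocks on which distances are additive, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:betti} treats lower bounds and Betti numbers, and Section~\ref{sec:alg} gives the algorithm. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}
\label{sec:pre}
Let $S$ be a set of $n\ge2$ points in $\R^d$, and let $\din(p,q)=\max_c|p_c-q_c|$. A \emph{simplex} is a non-empty subset of $S$. Homology has coefficients in an arbitrary field. Implied constants, and the exponents hidden by $\Ot$, depend only on $d$ and on the integer $k$ or $m$ under discussion.

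\paragraph{Filtrations}
We study the complexes $K_r=\{\sigma \mid \diam\sigma\le2r\}$, and write $\dgm_k(S)$ for the $k$-th persistence diagram of this filtration, without its diagonal. Pairwise intersecting axis-parallel boxes have a common point. So $K_r$ is also the nerve of the cubes of radius $r$ centered on $S$. It is homotopy equivalent to their union, and has no homology in degrees $k\ge d$.

A norm is \emph{polyhedral} if it equals $\max_{c\le d}|\lambda_c(x)|$ for linear forms $\lambda_1,\dots,\lambda_d$. These forms embed the normed space isometrically in $(\R^d,\din)$. Hence upper bounds for $\linf$ apply to Vietoris-Rips filtrations in every polyhedral norm.

\paragraph{Gradients}
A \emph{gradient} on a family $\cF$ of simplices is a set of disjoint pairs $(\tau,\sigma)$ of members of $\cF$, with $\tau$ a facet of $\sigma$, that contains no cycle $\tau_1\subset\sigma_1\supset\tau_2\subset\dots\subset\sigma_j\supset\tau_1$ of $j\ge2$ distinct pairs. Unpaired members are \emph{critical}. The gradient is \emph{compatible} if paired simplices have equal diameters.

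\begin{theorem}[\cite{Forman,BW,MN}]
\label{thm:morse}
A simplicial complex with a gradient is homotopy equivalent to a CW complex $X$ with one $k$-cell for each critical $k$-simplex. For a compatible gradient on all simplices of $S$, the cells coming from $K_r$ form a subcomplex $X_r$, and a single map restricts to homotopy equivalences $K_r\to X_r$ for all $r$.
\end{theorem}

A partition of $\cF$ into parts $\cF_1,\cF_2,\dots$ is \emph{ordered} if $\tau\subseteq\sigma$, $\tau\in\cF_a$ and $\sigma\in\cF_b$ imply $a\le b$. Replacing each part by an ordered partition of it gives an ordered partition again. Moreover, a union of gradients on the parts is a gradient on $\cF$, because the index of the part cannot increase along a cycle.

\begin{lemma}
\label{lem:toggle}
Suppose that some points of a linearly ordered set are called dominated, and that each dominated point $p$ is assigned an earlier point $p^\flat$. Suppose that whenever $\sigma\in\cF$ contains a dominated point $p$, both $\sigma\cup\{p^\flat\}$ and $\sigma\setminus\{p^\flat\}$ are in $\cF$. Then $\cF$ has an ordered partition whose first part consists of the members with no dominated point, and whose other parts have gradients without critical simplices. Each pair consists of two members that contain a dominated point $p$ and differ by $p^\flat$.
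\end{lemma}
\begin{proof}
Partition the remaining members by their last dominated point $p$. Adding or removing $p^\flat$ does not change this point, so it pairs off the part of $p$. A pairing by one fixed point has no cycle.
\end{proof}

\paragraph{General position}
We call $S$ \emph{generic} if no two points share a coordinate and all pairwise distances are distinct. To construct a compatible gradient we may assume that $S$ is generic. Indeed, a small generic perturbation preserves all strict inequalities between distances. Two simplices of the same positive perturbed diameter have the same longest edge, and this edge is also a longest edge of both before the perturbation.

\paragraph{Median trees}
The \emph{median tree} of a linearly ordered set $U$ has root $U$. Each node with at least two elements is divided at its median into a lower and an upper child. There are $O(\log|U|)$ levels, and the nodes on one level are disjoint intervals of $U$.

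\section{Additive Blocks}
\label{sec:blocks}
In this section we divide the simplices into families on which each relevant distance is given by a single coordinate. We keep track of the total size of these families through square roots of cardinalities.

\begin{definition}
A \emph{block} $\bC$ is a collection of disjoint non-empty sets of points, called its \emph{classes}. We write $[\bC]$ for the family of simplices that lie in the union of the classes and meet every class. An \emph{$m$-frame} of $\bC$ is a sequence $A=(A_1,\dots,A_m)$ of classes in which every class occurs. A frame $A'$ \emph{refines} $A$ if $A'_s\subseteq A_s$ for all $s$.
\end{definition}

A block with an $m$-frame has at most $m$ classes. If $[\bC]$ contains a $k$-simplex, then $\bC$ has at most $k+1$ classes.

\paragraph{Splitting and separating}
To \emph{split} a block, we divide its classes into pieces and partition $[\bC]$ by the set of pieces that a simplex meets. Each part is the family of a block. Listing the parts by their number of classes makes the partition ordered.

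Now let $U$ be a union of classes with a linear order, and consider the simplices of $[\bC]$ with at least two vertices in $U$. If $U$ contains two classes, these are all of $[\bC]$. To \emph{separate along $U$}, we first partition these simplices by the smallest node $v$ of the median tree of $U$ that contains $\sigma\cap U$. We then replace each class in $U$ by its intersections with the two children of $v$, and partition further by the pieces that $\sigma$ meets. Each part is the family of a block that has at least one class in each child of $v$. Listing the parts by $|v|$, and then by their number of classes, makes the partition ordered.

In both operations every old class contains a new one. So each frame of a new block refines exactly one frame of the old block.

\paragraph{Weights}
Partition the positions $1,\dots,m$ into sets $P$, called \emph{parties}, and choose a set of tuples $X_P\subseteq S^P$ for each party. The associated \emph{weight} of a sequence $A$ of subsets of $S$ is
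\[
w(A)=\prod_P\Big|X_P\cap\prod_{s\in P}A_s\Big|^{1/2}.
\]
The basic example is $w_0(A)=\prod_s|A_s|^{1/2}$, in which every position is its own party.

\begin{lemma}
\label{lem:weight}
Let $A$ be an $m$-frame of a block that is separated along $U$. If at least two parties have a position $s$ with $A_s\subseteq U$, then the frames of the new blocks that refine $A$ have total weight $O(\log n)\,w(A)$.
\end{lemma}
\begin{proof}
For a node $v$, obtain $A^v$ from $A$ by replacing each $A_s\subseteq U$ with $A_s\cap v$. A frame refining $A$ that arises at $v$ is specified by a child of $v$ for each such $s$. So there are at most $2^m$ of them, each of weight at most $w(A^v)$.

Let $v$ range over one level of the tree. For each of the two given parties $P$, the sets $\prod_{s\in P}A^v_s$ are disjoint subsets of $\prod_{s\in P}A_s$. We apply the Cauchy-Schwarz inequality to the factors of these two parties, and bound every other factor by its value at $A$. This gives $\sum_v w(A^v)\le w(A)$. Summing over the levels proves the lemma.
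\end{proof}

\paragraph{Settling comparisons}
A \emph{comparison} between distinct classes $B$ and $B'$ is an inequality $\alpha(p)<\alpha'(q)$, where $p\in B$, $q\in B'$, and $\alpha,\alpha'$ are real functions. It is \emph{settled} if it holds for all such pairs or for none. Order $B\cup B'$ by the values of $\alpha$ and $\alpha'$, putting points of $B'$ first in case of ties, and separate along $B\cup B'$. In each new block, either the number of classes has grown, or $B$ and $B'$ have each shrunk to one class and these lie in different children. In the second case the comparison is settled.

Settled comparisons stay settled when classes shrink. So we can settle a bounded number of comparisons for every pair of classes by repeating this step. In doing so, \emph{every block with at most $m$ classes is reached after $O(1)$ separations}.

\begin{definition}
A block $\bC=\{C_1,\dots,C_t\}$ with $t\ge2$ is \emph{additive} if the following hold.
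\begin{enumerate}
\item[(i)] For $i\ne j$ there are signed coordinate functions $\varphi_{ij},\varphi_{ji}$ such that $\din(p,q)=\varphi_{ij}(p)+\varphi_{ji}(q)$ for all $p\in C_i$ and $q\in C_j$.
\item[(ii)] The diameter of each $\sigma\in[\bC]$ is attained by vertices in different classes.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:additive}
Let $S$ be generic. The simplices with at least two vertices have an ordered partition into families of additive blocks such that, for each $m\ge2$, the $m$-frames $A$ of these blocks satisfy $\sum_A w_0(A)=\Ot(n^{m/2})$.
\end{proposition}
\begin{proof}
Start from the block $\{S\}$, whose only $m$-frame has weight $n^{m/2}$. For $c=1,\dots,d$, separate each current block along the union of all its classes, ordered by the $c$-th coordinate. From then on, the vertices of a simplex with the largest and the smallest $c$-th coordinate lie in different classes. This gives (ii).

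Next, for every two classes and every two signed coordinates $\lambda,\lambda'$, settle the comparison $(\lambda-\lambda')(p)<(\lambda-\lambda')(q)$. It is equivalent to $\lambda(p)-\lambda(q)<\lambda'(p)-\lambda'(q)$. Hence one $\lambda$ attains $\din(p,q)=\max_\lambda(\lambda(p)-\lambda(q))$ on all of $C_i\times C_j$, and (i) holds with $\varphi_{ij}=\lambda$ and $\varphi_{ji}=-\lambda$.

A block with an $m$-frame is reached after $O(1)$ separations, and Lemma~\ref{lem:weight} applies to each of them.
\end{proof}

\section{Exact Models in All Degrees}
\label{sec:main}
Fix an additive block $\bC$. Since we will subdivide it further, we call its classes $C_1,\dots,C_t$ \emph{groups}. The edges of the complete graph on $\{1,\dots,t\}$ are called \emph{arcs}. For an arc $g=ij$ and $\sigma\in[\bC]$, put
\begin{equation}
\label{eq:L}
L_g(\sigma)=\max_{p\in\sigma\cap C_i}\varphi_{ij}(p)+\max_{q\in\sigma\cap C_j}\varphi_{ji}(q).
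\end{equation}
This is the largest distance between the vertices of $\sigma$ in the two groups, and $\diam\sigma=\max_gL_g(\sigma)$.

For a single radius $r$, we could settle the comparison of every distance with $2r$ and apply Lemma~\ref{lem:weight}. The difficulty is that there are $\binom n2$ radii. The idea is that, if two disjoint arcs are both close to the diameter, then each of them locates the radius approximately. The Cauchy-Schwarz inequality then applies to the radius too. If there are no such arcs, the long arcs form a star or a triangle, and we can cancel simplices directly using the next two lemmas.

In both lemmas, $H$ is a graph on the groups with at least one arc, and each arc $g$ of $H$ has a closed real interval $J_g$. Moreover, $\bD$ is a block with $m$ classes, each class lies in a group, and each group contains a class. We consider the family
\begin{equation}
\label{eq:F}
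\cF=\{\sigma\in[\bD] \mid L_g(\sigma)\in J_g\text{ for all }g\in H\},
\end{equation}
and call a gradient on $\cF$ \emph{level} if paired simplices have the same value of $\max_{g\in H}L_g$. We use only formula~\eqref{eq:L}, the injectivity of the functions $\varphi_{ij}$, and the fact that for each $\sigma$ the maximum is attained by a unique arc. The last two properties hold when $S$ is generic.

\begin{lemma}
\label{lem:forest}
If $H$ is a forest, then $\cF$ has a level gradient with $O(1)$ critical simplices.
\end{lemma}

The proof is in Appendix~\ref{app:forest}. We root the forest at the longest arc and cancel dominated points, starting from the leaves. The surviving simplices are as short as the constraints allow, which leaves boundedly many over all radii together.

\begin{lemma}
\label{lem:cycle}
Suppose that deleting the arc $uv$ from $H$ leaves a forest. Let $M_u$ and $M_v$ be the numbers of points of $\bD$ in $C_u$ and $C_v$. Then $\cF$ has a level gradient with $O(\sqrt{M_uM_v})$ critical simplices.
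\end{lemma}
\begin{proof}
Assume $M_u\le M_v$. Partition $\cF$ by the point $p\in\sigma\cap C_u$ that maximizes $\varphi_{uv}$. This partition is ordered by $\varphi_{uv}(p)$. For fixed $p$, delete the points of $C_u$ with larger values of $\varphi_{uv}$, and split $\{p\}$ off its class. This divides the part of $p$ into at most two families of the form~\eqref{eq:F}, each having $\{p\}$ as a class.

In such a family, detach the arc $uv$ from $u$ and attach it to a new node. The group of this node is one new point carrying the value $\varphi_{uv}(p)$, and we add this point to every simplex. The values $L_g$ are unchanged, and the graph is now a forest. Lemma~\ref{lem:forest} gives $O(1)$ critical simplices for each $p$, hence $O(M_u)$ in total.
\end{proof}

\begin{theorem}
\label{thm:main}
For any set $S$ of $n$ points in $(\R^d,\din)$, there is a compatible gradient on the simplices of $S$ that has $\Ot(n^{(k+1)/2})$ critical $k$-simplices for every $k\ge1$.
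\end{theorem}
\begin{proof}
We assume that $S$ is generic, leave the vertices critical, and work in each additive block $\bC$ of Proposition~\ref{prop:additive}. Let $t$ be its number of groups.

If $t\le3$, we apply Lemma~\ref{lem:forest} or Lemma~\ref{lem:cycle} with $\bD=\bC$, with $H$ the complete graph, and with intervals containing all distances. The gradient is compatible, and has $O(w_0(C_1,\dots,C_t))$ critical simplices. A $k$-simplex requires $t\le k+1$. So these blocks contribute $\Ot(n^{(k+1)/2})$ critical $k$-simplices by Proposition~\ref{prop:additive}. From now on, $t\ge4$.

\medskip\noindent\textsc{Step 1: locating the radius.}
Take the median tree of the set of pairwise distances in $S$. We identify each node $R$ with the real interval $[\min R,\max R]$. For $\sigma\in[\bC]$, let $E_R(\sigma)$ be the set of arcs $g$ with $L_g(\sigma)\in R$. Descend from the root towards the leaf $\diam\sigma$, and stop at the first node $R$ for which $E_R(\sigma)$ has no two disjoint arcs. We do stop, since at the leaf there is only one arc. As $t\ge4$, the node $R$ has a parent $R^+$.

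If $g\in E_R(\sigma)$, put $J_g=R$. Otherwise, $L_g(\sigma)$ lies in the lower sibling of a node on the path from the root to $R$, and we let $J_g$ be this sibling. We partition $[\bC]$ by the pair $(R,J)$, where $J=(J_g)_g$. Each $R$ occurs with $\Ot(1)$ vectors $J$. The conditions $L_g(\sigma)\in J_g$ determine the whole descent, so the part of $(R,J)$ is
\[
\{\sigma\in[\bC]\mid L_g(\sigma)\in J_g\text{ for all arcs }g\}.
\]
The partition is ordered. Indeed, each step of the descent starts from a family on which the current node $R'$ and the set $E_{R'}$ are constant. It divides this family according to which arcs of $E_{R'}$ have their value in the upper child of $R'$, and this set of arcs can only grow with $\sigma$.

\medskip\noindent\textsc{Step 2: choosing a graph.}
Fix a non-empty part $(R,J)$. The set $E_R$ is non-empty and has no two disjoint arcs, so it is a star or a triangle. The larger set $E_{R^+}$ contains two disjoint arcs $e$ and $f$. We choose them with $e\in E_R$ if this is possible, and put $H=E_R\cup\{e,f\}$.

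The graph $H$ has at most one cycle. To see this, suppose first that $e\in E_R$. Then $H$ is either a star with at most one more arc, or a triangle together with an arc $f$ that has an end outside the triangle. If no choice has $e\in E_R$, then every arc of $E_R$ joins an end of $e$ to an end of $f$. In that case $H$ is a path, or a triangle with a pendant arc.

\medskip\noindent\textsc{Step 3: removing the other constraints.}
For each arc $g=ij$ not in $H$, and each pair of current classes in $C_i$ and $C_j$, we settle the comparisons
\[
\varphi_{ij}(p)<\min J_g-\varphi_{ji}(q),
\qquad
\max J_g-\varphi_{ij}(p)<\varphi_{ji}(q).
\]
In each resulting block $\bD^\circ$, the condition $L_g(\sigma)\in J_g$ holds for all simplices or for none. We keep the blocks in which it holds for every $g\notin H$, as the others do not meet our part.

A point of $\bD^\circ$ in one group of $e$ is \emph{active} if it has a \emph{partner}, that is, a point of $\bD^\circ$ in the other group of $e$ at a distance lying in $R^+$. Active points in the groups of $f$ are defined in the same way. We split each class in these four groups into its active and inactive points.

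For each resulting block $\bD$, the simplices of our part in $[\bD]$ form the family $\cF$ of~\eqref{eq:F}. We call $\bD$ \emph{terminal} if $\cF\ne\emptyset$. Since $H$ contains $E_R$, we have $\diam=\max_{g\in H}L_g$ on $\cF$, so level gradients are compatible. If $H$ is a forest we apply Lemma~\ref{lem:forest}. Otherwise we apply Lemma~\ref{lem:cycle} to an arc $uv\notin\{e,f\}$ of the cycle. All partitions were ordered, so these gradients combine into one compatible gradient.

\medskip\noindent\textsc{Step 4: charging terminal blocks to frames.}
Fix $m\ge4$. For $B,B'\subseteq S$, let $\nu_R(B,B')$ be the number of pairs in $B\times B'$ whose distance lies in $R^+$. Then
\[
w_R(A)=\Big(\nu_R(A_1,A_2)\,\nu_R(A_3,A_4)\prod_{s=5}^m|A_s|\Big)^{1/2}
\]
is a weight with parties $\{1,2\},\{3,4\},\{5\},\dots,\{m\}$. Call a frame \emph{marked} if $A_1,A_2$ lie in the two groups of $e$, one in each, and $A_3,A_4$ lie likewise in the two groups of $f$.

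Let $\bD$ be a terminal block with exactly $m$ classes, obtained from $\bD^\circ$. We claim that it has $O(w_R(A))$ critical simplices for some marked $m$-frame $A$ of $\bD^\circ$. We will list the classes of $\bD$ as $Z_1,\dots,Z_m$, and let $A_s$ be the class of $\bD^\circ$ that contains $Z_s$.

If $H$ has a cycle, let $Y_u$ and $Y_v$ be largest classes of $\bD$ in $C_u$ and $C_v$. Since $uv\ne e$, at most one of them lies in a group of $e$. Suppose that one of them, say $Y$, does so and is active. Then we put $Z_1=Y$. Some class of $\bD^\circ$ in the other group of $e$ contains partners of at least $|Y|/m$ points of $Y$, and we let $Z_2$ be any class of $\bD$ inside it. This gives $\nu_R(A_1,A_2)\ge|Y|/m$.

In every other case, including the case of a forest, we take any $\sigma\in\cF$ and let $Z_1,Z_2$ be the classes of the two vertices that attain $L_e(\sigma)\in R^+$. Then $\nu_R(A_1,A_2)\ge1$. These two classes are active, so neither is $Y_u$ or $Y_v$.

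We choose $Z_3,Z_4$ from $f$ by the same rule, and list the remaining classes in any order. Every factor of $w_R(A)$ is now at least one, which proves the claim for forests. If there is a cycle, the positions of $Y_u$ and $Y_v$ belong to different parties. Hence $w_R(A)\ge\sqrt{|Y_u||Y_v|}/m\ge\sqrt{M_uM_v}/m^2$, and the claim follows from Lemma~\ref{lem:cycle}.

\medskip\noindent\textsc{Step 5: summing the weights.}
Each frame is charged at most $3^m$ times, because $\bD^\circ$ splits into at most $3^m$ blocks. Each separation in Step 3 involves classes in the two groups of an arc other than $e$ and $f$. In a marked frame, these classes occupy positions of different parties, so Lemma~\ref{lem:weight} applies to $w_R$. Only $O(1)$ separations lead from $\bC$ to $\bD^\circ$. Therefore the terminal blocks with $m$ classes in the part $(R,J)$ contain at most $\Ot(1)\sum_Aw_R(A)$ critical simplices, where $A$ ranges over the $m$-frames of $\bC$.

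Now fix such a frame $A$, and let $R^+$ range over one level of the median tree. The numbers $\nu_R(A_1,A_2)$ sum to at most $|A_1||A_2|$, and the numbers $\nu_R(A_3,A_4)$ sum to at most $|A_3||A_4|$. Each $R^+$ has two children, so the Cauchy-Schwarz inequality on each level gives
\[
\sum_Rw_R(A)=O(\log n)\,w_0(A).
\]
We sum over the $\Ot(1)$ vectors $J$ for each $R$, and then over all additive blocks. By Proposition~\ref{prop:additive}, the terminal blocks with $m$ classes contain $\Ot(n^{m/2})$ critical simplices in total. A $k$-simplex can lie in such a block only if $m\le k+1$, and the theorem follows.
\end{proof}

\begin{corollary}
\label{cor:model}
In any fixed polyhedral norm, the Vietoris-Rips filtration of $n$ points is homotopy equivalent to a filtered CW complex with $n$ vertices and $\Ot(n^{(k+1)/2})$ cells of each dimension $k\ge1$. Its $k$-th persistence diagram has $\Ot(n^{(k+1)/2})$ points, counted with multiplicity.
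\end{corollary}
\begin{proof}
Embed the points in $\linf$ and apply Theorems~\ref{thm:main} and~\ref{thm:morse}. Each $k$-cell creates at most one point of the $k$-th diagram.
\end{proof}

\section{Maximum Betti Numbers}
\label{sec:betti}
Let $b_{k,d}(n)$ be the maximum of $\beta_k(K_r)$ over all sets of $n$ points in $(\R^d,\din)$ and all radii. We first give examples, and then show that they have the right exponent for every $k$ and $d$. For $1\le k<d$, put
\[
\gamma(k,d)=\begin{cases}k/2&\text{if $k$ is even and $d\le k+3$,}\\ (k+1)/2&\text{otherwise.}\end{cases}
\]

\begin{proposition}
\label{prop:lower}
For $1\le k<d$ we have $b_{k,d}(n)=\Omega(n^{\gamma(k,d)})$.
\end{proposition}
\begin{proof}
We use the radius $r=1$. Let the \emph{labels} $a,b,c$ range over $N$ numbers in $[0,\frac12]$, and define the planar points $x^-(a)=(-1+a,-1-a)$ and $x^+(a)=(1+a,1-a)$. Then
\[
\din\big(x^-(a),x^+(b)\big)=2+|a-b|.
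\]
We combine three configurations.
\begin{itemize}
\item The set $S_0=\{-2,2\}\subseteq\R$ has reduced Betti number $\tilde\beta_0=1$.
\item The set $S_1\subseteq\R^2$ consists of the $2N$ points $x^\pm(a)$. Its complex is two simplices connected by $N$ disjoint edges, so $\beta_1=N-1$.
\item The set $S_2\subseteq(\R^2)^3$ consists of the $3N^2$ points in
\[
V_1=\{(x^+(a),x^-(b),0)\},\quad V_2=\{(0,x^+(b),x^-(c))\},\quad V_3=\{(x^-(a),0,x^+(c))\}.
\]
\end{itemize}

Let $K$ be the complex of $S_2$. Each $V_i$ is a simplex, and points of two different sets $V_i$ are adjacent exactly when they agree on the label common to those sets. So the simplices meeting all three sets are $N^3$ triangles, one for each $(a,b,c)$. Let $K'$ be $K$ without these triangles, and let $K''$ be the union of the full simplices on $V_1,V_2,V_3$. Two edges between $V_i$ and $V_j$ with the same common label lie in one simplex of $K'$, and so are homologous relative to $K''$. Thus $\dim H_1(K',K'')\le3N$. The exact sequence
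\[
H_2(K)\cong H_2(K,K'')\to H_2(K,K')\to H_1(K',K'')
\]
gives $\beta_2(K)\ge N^3-3N$.

All coordinates lie in $[-2,2]$. If we place several configurations in complementary coordinate subspaces, the resulting complex is therefore their join. For a join, $\tilde\beta_{i+j+1}(X*Y)\ge\tilde\beta_i(X)\tilde\beta_j(Y)$. We give $\Theta(n)$ points to each copy of $S_1$ or $S_2$.

For odd $k$, we join $(k+1)/2$ copies of $S_1$ and obtain $\beta_k=\Omega(n^{(k+1)/2})$ in $\R^{k+1}$. For even $k$, joining $S_2$ with $(k-2)/2$ copies of $S_1$ gives the same bound in $\R^{k+4}$. Joining $S_0$ with $k/2$ copies of $S_1$ gives $\beta_k=\Omega(n^{k/2})$ in $\R^{k+1}$. Unused points are placed far from all others.
\end{proof}

\begin{corollary}
\label{cor:tight}
Let $k$ be odd and $d\ge k+1$, or let $k\ge2$ be even and $d\ge k+4$. Up to a polylogarithmic factor, the maximum size of $\dgm_k(S)$ is $n^{(k+1)/2}$. In the worst case, every filtered cell complex with the same $k$-th diagram has $\Omega(n^{(k+1)/2})$ cells of dimension $k$.
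\end{corollary}
\begin{proof}
Both quantities are at least $\beta_k(K_r)$ for every $r$. Now apply Proposition~\ref{prop:lower} and Corollary~\ref{cor:model}.
\end{proof}

\begin{remark}
The exponent is also optimal for Vietoris-Rips filtrations in $\ell_1$, in dimension at least $k(k+1)$. For $k=1$, the $\ell_1$ and $\linf$ planes are isometric. For $k\ge2$, the example with exponent $(k+1)/2$ consists of $k+1$ cliques, and adjacency between two cliques is equality of a label. (For completely joined cliques we use the constant label $0$.) Assign two coordinates to each pair of cliques. There, a point of either clique with label $a$ takes the value $(a,1-a)$, and all other points take the value $(0,0)$. Points in different cliques with labels $a,b$ are then at $\ell_1$ distance $2(k-1)+2|a-b|$, while points in one clique are within distance $2$. So the same complex appears at diameter $2(k-1)$.
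\end{remark}

\paragraph{Even degrees in low dimension}
The remaining upper bound uses two further facts. The first is Shearer's inequality in its fractional form~\cite{AGM}. Let $\mathcal V$ be a finite set of tuples, and let $\mathcal V_s$ be its projection to a set of indices $I_s$. If the numbers $\mu_s\ge0$ satisfy $\sum_{s:\,i\in I_s}\mu_s\ge1$ for every index $i$, then
\begin{equation}
\label{eq:shearer}
|\mathcal V|\le\prod_s|\mathcal V_s|^{\mu_s}.
\end{equation}
The second is the following lemma, proved in Appendix~\ref{app:graph}. A \emph{fractional vertex cover} of a multigraph assigns non-negative weights to the vertices, so that the two ends of every edge have total weight at least one.

\begin{lemma}
\label{lem:graph}
Let $G$ be a loopless multigraph with an odd number $m$ of vertices, and with at least one and at most $m+2$ edges. Then, for some edge $g$, the multigraph $G-g$ has a fractional vertex cover of total weight $(m-1)/2$.
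\end{lemma}

\begin{theorem}
\label{thm:betti}
For all $1\le k<d$, we have $b_{k,d}(n)=\Omega(n^{\gamma(k,d)})$ and $b_{k,d}(n)=\Ot(n^{\gamma(k,d)})$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:lower} and Corollary~\ref{cor:model}, it remains to show that $\beta_k(K_r)=\Ot(n^{k/2})$ when $k\ge2$ is even and $d\le k+3$. We increase $r$ slightly and perturb $S$, without changing $K_r$, so that for each $c$ the $2n$ \emph{endpoints} $p_c\pm r$ are distinct. We take the median tree of the endpoints in each coordinate. For every inner node $v$, we fix a real number $\theta(v)$ strictly between its two children.

\medskip\noindent\textsc{Step 1: a gradient on $K_r$.}
For $\sigma\in K_r$, let $v_c$ be the smallest node that contains both $\max_{p\in\sigma}p_c-r$ and $\min_{p\in\sigma}p_c+r$. The first number is less than the second, and the interval between them shrinks as $\sigma$ grows. So the partition of $K_r$ by $\mathbf v=(v_1,\dots,v_d)$ is ordered by the sum of the depths of the nodes.

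Let $P_{\mathbf v}$ be the set of $p\in S$ with $|p_c-\theta(v_c)|<r$ for all $c$. The \emph{type} of $p\in P_{\mathbf v}$ is
\[
T_{\mathbf v}(p)=\{(c,-)\mid p_c-r\in v_c\}\cup\{(c,+)\mid p_c+r\in v_c\}.
\]
The part of $\mathbf v$ consists of the subsets of $P_{\mathbf v}$ whose types together contain all $2d$ symbols. Order $P_{\mathbf v}$ by the size of the type, breaking ties arbitrarily. Call a point dominated if its type contains the type of an earlier point, and apply Lemma~\ref{lem:toggle}. The critical simplices then consist of undominated points. There is at most one undominated point of each type, and its type does not strictly contain the type of any point of $P_{\mathbf v}$.

\medskip\noindent\textsc{Step 2: patterns.}
Let $\sigma$ be a critical $k$-simplex, and number its vertices from $1$ to $m=k+1$. For each $c$, draw an edge $g_c$ from the vertex with the largest $c$-th coordinate to the vertex with the smallest. This gives a loopless multigraph $G$ on $\{1,\dots,m\}$ with $d\le m+2$ edges. The \emph{pattern} of $\sigma$ consists of these directed edges, the types of the numbered vertices, and the depths of $v_1,\dots,v_d$. There are $\Ot(1)$ patterns, so we fix one and count its critical simplices. Given the pattern, $\mathbf v$ determines $\sigma$, and the point at either end of $g_c$ determines $v_c$.

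Choose $c$ such that $g_c$ is the edge given by Lemma~\ref{lem:graph}. Let $p$ be the vertex of $\sigma$ with the largest $c$-th coordinate, and put $z=\lfloor p_c/(2r)\rfloor$. Any one vertex of $\sigma$ determines $z$ up to two choices.

We claim that $z$ and the nodes $v_i$ with $i\ne c$ leave at most two choices for $v_c$. Suppose instead that there are three choices $v_c<v'_c<v''_c$, with corresponding points $p,p',p''$. These nodes are disjoint, because they have the same depth. Since $z$ is the same, $p_c+r>p''_c-r\in v''_c$. Thus $p_c-r\in v_c$ lies below $v'_c$, and $p_c+r$ lies above $v'_c$. It follows that $p\in P_{\mathbf v'}$ and
\[
T_{\mathbf v'}(p)=T_{\mathbf v}(p)\setminus\{(c,-),(c,+)\}\subsetneq T_{\mathbf v}(p)=T_{\mathbf v'}(p').
\]
This is impossible, because $p'$ is undominated.

\medskip\noindent\textsc{Step 3: counting.}
By the claim, it suffices to bound the set $\mathcal V$ of tuples $(z,(v_i)_{i\ne c})$ that occur. For $1\le s\le m$, project $\mathcal V$ to $z$ and to those $v_i$ for which $s$ is an end of $g_i$. This projection has at most $2n$ elements, since the $s$-th vertex determines its value up to two choices. Let $\mu$ be a fractional vertex cover of $G-g_c$ of total weight $k/2$. It covers each $v_i$, and it covers $z$ because $k/2\ge1$. Inequality~\eqref{eq:shearer} gives $|\mathcal V|\le(2n)^{k/2}$, and Theorem~\ref{thm:morse} completes the proof.
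\end{proof}

\section{Persistence Algorithm}
\label{sec:alg}
We count arithmetic operations and comparisons on coordinates, together with operations in the coefficient field. General position is simulated by symbolic perturbation. This costs a constant factor, since we only compare signed sums of boundedly many coordinates.

\begin{theorem}
\label{thm:alg}
For fixed $d$ and $k\ge1$, the diagram $\dgm_k(S)$ can be computed with $\Ot(n^{3(k+1)/2})$ operations.
\end{theorem}
\begin{proof}
Put $N=n^{(k+1)/2}$, so that $n\le N$ and $n^{k+2}\le N^3$.

First we evaluate the gradient of Theorem~\ref{thm:main} on all simplices with at most $k+2$ vertices. The count in its proof also bounds the number of families to which Lemma~\ref{lem:forest} is applied. So these simplices reach $\Ot(n^{(k+2)/2})$ such families, each through $O(1)$ intermediate parts. We set up a part when a simplex first reaches it. This takes $\Ot(n)$ time for sorting, finding active points by binary search, and building a range tree~\cite{Bentley} on each class. A simplex then passes through each partition in $\Ot(1)$ time. Each domination test in Appendix~\ref{app:forest} asks for the minimum of a signed coordinate over the points of a class in an axis-parallel box, which also takes $\Ot(1)$ time. The total is $\Ot(n^{k+2}+n^{(k+4)/2})=\Ot(N^3)$.

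Next we compute the boundary maps of the Morse complex by the usual recursion~\cite{Forman,MN}. Put $\Phi(\tau)=\tau$ if $\tau$ is critical, and $\Phi(\tau)=0$ if $\tau$ is paired with one of its facets. If $\tau$ is paired with a larger simplex $\sigma$, put
\[
\Phi(\tau)=-[\sigma:\tau]\sum_{\tau'\ne\tau}[\sigma:\tau']\,\Phi(\tau'),
\]
where $\tau'$ ranges over the other facets of $\sigma$ and the brackets are incidence signs. The Morse boundary of a critical simplex $\sigma$ is $\Phi(\partial\sigma)$. The recursion has no cycles, and we need it for the $O(N^2)$ simplices of dimensions $k-1$ and $k$. Each value is a vector of length $\Ot(N)$, so this takes $\Ot(N^3)$ operations.

The boundary matrix from dimension $k+1$ to dimension $k$ now has $\Ot(N)$ rows and $\Ot(N\sqrt n)$ columns, which we sort by filtration value. A column that depends linearly on earlier columns has no effect on $\dgm_k(S)$. We discard such columns in batches of $N$, retaining the independent columns found so far. Each batch is a rank profile computation and costs $\Ot(N^\omega)$ by~\cite{IMH}. Since $\omega<5/2$, all batches together cost $\Ot(N^\omega\sqrt n)=\Ot(N^3)$. There remain $\Ot(N)$ cells of dimensions $k-1$, $k$ and $k+1$, on which the standard cubic persistence algorithm takes $\Ot(N^3)$ operations.
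\end{proof}

\section{Discussion}
We have shown that the $\linf$ filtration has an exact model in all degrees, with about the square root of the original number of cells in each positive dimension, and that this is optimal once $d\ge k+4$. This separates the two metrics. For fixed $k$ and large $d$, a union of $n$ congruent Euclidean balls can have $k$-th Betti number of order $n^{k+1}$, whereas for congruent axis-parallel cubes the exponent is half as large.

Several questions remain open. We have not optimized the logarithmic factors, and we do not know whether any are necessary. For even $k$ and $k+1\le d\le k+3$, we determine the exponent of the Betti numbers, but our bounds on the size of the whole diagram differ by about $\sqrt n$. Our model is a cell complex, whereas the Minibox complex of~\cite{BS} is a flag complex that can be passed directly to existing software. Finally, our algorithm still visits every simplex of the $(k+1)$-skeleton, and we have not implemented it. A construction of the model in time close to its size would be the natural next step towards practical use.

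\appendix

\section{Gradients for Forests}
\label{app:forest}
\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Partition $\cF$ by the value $\rho=\max_{g\in H}L_g(\sigma)$ and the arc $g_0$ that attains it. If $\tau\subseteq\sigma$ have the same $\rho$, then they have the same $g_0$. So the partition is ordered by $\rho$. We construct a gradient on each part, and then count the critical simplices of all parts together.

\medskip\noindent\textsc{Construction.}
Root the trees of $H-g_0$ so that both ends of $g_0$ are roots. Fix an order of the nodes in which children precede their parents. These choices are made once for each $g_0$. Give each node $i$ an injective function $\psi_i$ on $C_i$ as follows. If $i$ has parent $j$, or if $ij=g_0$, then $\psi_i=\varphi_{ij}$. For any other root, $\psi_i$ is a fixed injective function, such as the first coordinate. Write $y_i=\max_{p\in\sigma\cap C_i}\psi_i(p)$.

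We process the nodes in order. When we reach $i$, the sets $\sigma\cap C_j$ for earlier nodes $j$ are constant on the current family. In particular, so are the numbers $y_j$ for the children $j$ of $i$. Call a point $p$ of $\bD$ in $C_i$ \emph{admissible} if, for every child $j$,
\[
\varphi_{ij}(p)+y_j\le\max J_{ij}
\quad\text{and}\quad
\varphi_{ij}(p)+y_j<\rho .
\]
Its \emph{type} is the set of children $j$ with $\varphi_{ij}(p)+y_j\ge\min J_{ij}$. The conditions on the arcs from $i$ to its children say exactly that all points of $\sigma\cap C_i$ are admissible, and that their types together contain every child. The condition on the remaining arc at $i$, if there is one, depends on $\sigma\cap C_i$ only through $y_i$.

Call an admissible point $p$ \emph{dominated} if there is an admissible point in the same class, with a smaller value of $\psi_i$, whose type is contained in that of $p$. Let $p^\flat$ be such a point with $\psi_i$ minimal. For a simplex that contains $p$, adding or removing $p^\flat$ does not change the classes met, the union of the types, or $y_i$. So Lemma~\ref{lem:toggle} applies, with the order given by $\psi_i$. We partition the unpaired simplices by $\sigma\cap C_i$, listing the parts by the size of this set, and pass to the next node. The simplices left after the last node are critical.

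\medskip\noindent\textsc{Counting.}
Let the \emph{signature} of a critical simplex $\sigma$ consist of $g_0$ and the set of pairs (class, type) that occur among its vertices. The number of signatures is bounded in terms of $m$. We show that the signature determines $\sigma$.

Let $\sigma$ and $\sigma'$ be critical simplices with the same signature and with values $\rho\le\rho'$. We prove that $y'_i\le y_i$ by induction along the order of the nodes. Let $p'\in\sigma'\cap C_i$, and choose $p\in\sigma\cap C_i$ with the same class and type. We have $y'_j\le y_j$ for every child $j$, and $\rho\le\rho'$. So $p$ is also admissible in the construction for $\sigma'$. Its type there is contained in its type for $\sigma$, which is the type of $p'$. Since $p'$ is not dominated,
\begin{equation}
\label{eq:psi}
\psi_i(p')\le\psi_i(p).
\end{equation}
Taking the maximum over $p'$ gives $y'_i\le y_i$.

Applied to the two ends of $g_0$, this gives $\rho'\le\rho$. Hence $\rho=\rho'$, and we may exchange the roles of $\sigma$ and $\sigma'$. Equality therefore holds in~\eqref{eq:psi}. Since $\psi_i$ is injective, $p=p'$, and so $\sigma=\sigma'$.
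\end{proof}

\section{Fractional Covers of Sparse Multigraphs}
\label{app:graph}
A \emph{perfect fractional matching} assigns non-negative weights to the edges of a multigraph, with sum one at every vertex. The minimum weight of a fractional vertex cover equals the maximum weight of a fractional matching, and is a multiple of $\frac12$~\cite[Chapter~2]{SU}. So a multigraph on $m$ vertices with no perfect fractional matching has a fractional vertex cover of weight $(m-1)/2$.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Suppose that the lemma fails. Then every edge of $G$ has weight zero in some perfect fractional matching. In particular all degrees are at least two, so every component has at least as many edges as vertices. Passing to a component of odd order, we may assume that $G$ is connected and still has at most two more edges than vertices. It is not an odd cycle, since there all weights are forced to be $\frac12$.

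Let $t$ be the number of \emph{branch vertices}, those of degree at least three. The sum of $\deg-2$ over all vertices is at most four, so $1\le t\le4$. If $t=4$, all branch vertices have degree three. The edges form at most $t+2$ \emph{threads}, which are paths, possibly closed, whose ends are branch vertices and whose inner vertices have degree two.

Along a thread the weights alternate between $x$ and $1-x$. Call a thread \emph{odd} or \emph{even} according to its number of inner vertices. The two end edges of an odd thread have total weight one. The end edges of an even thread have a common weight, which we call the weight of the thread. An even thread with inner vertices must sometimes have weight one, so that its second edge can vanish. As $G$ has no loops, it follows that no even thread is closed.

Let $o$ be the number of odd threads. Summing over the branch vertices shows that the even threads always have total weight $(t-o)/2$. Since $G$ has odd order, $t-o$ is odd. So $t-o$ is $1$ or $3$.

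\medskip\noindent\textsc{Case 1:} $t-o=1$.
The odd threads have $2t-2$ ends, so some branch vertex carries at most one of them. The even threads contribute at most $\frac12$ at this vertex. Hence it carries exactly one end edge of an odd thread, and this edge always has weight at least $\frac12$. This is a contradiction.

\medskip\noindent\textsc{Case 2:} $t-o=3$, and either $o=0$ or the only odd thread is closed.
A closed odd thread supplies all the weight at its branch vertex. So there are three branch vertices that receive all their weight from even threads among themselves. The total weight between any two of them is then always $\frac12$. Each pair therefore needs at least two threads. This requires six even threads, but there are at most $t+2-o=5$.

\medskip\noindent\textsc{Case 3:} $t=4$, and the only odd thread has distinct ends $a$ and $b$.
Let $c$ and $c'$ be the other branch vertices. Write $x_{ab}$ and $x_{cc'}$ for the total weights of the even threads between these pairs. Comparing the sums at $\{a,b\}$ and at $\{c,c'\}$ gives $x_{cc'}=x_{ab}+\frac12$. So at least two threads join $c$ and $c'$, and exactly two because $G$ is connected.

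The third threads at $c$ and at $c'$ each have weight $1-x_{cc'}=\frac12-x_{ab}$. If both ended at the same vertex of $\{a,b\}$, the other vertex would carry a closed even thread. So one ends at $a$ and the other at $b$. The even threads then contribute exactly $\frac12$ at $a$. Thus the end edge of the odd thread at $a$ always has weight $\frac12$, which is again a contradiction.
\end{proof}

\end{document}
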